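# A cascade of bifurcations in the trajectory statistics of monitored free fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary distribution $P(n)$ of the occupation of one site along the quantum trajectories of a dephasing free-fermion chain, for a quantum-state-diffusion and a quantum-jump unraveling. Simulations have suggested that $P(n)$ has one maximum at small measurement rate $\gamma$ and two at large $\gamma$. We derive its exact asymptotic form at both ends, with proofs that hold in the thermodynamic limit. For $\gamma\to0$ the variance is $\gamma\ln^2\gamma/8\pi^2$ for diffusion and $9/10$ of this for jumps. Both limit laws are Gaussian, but jumps retain a small second peak at $n=4/5$. For $\gamma>4\sqrt2/\pi$ the distribution is never unimodal. For large $\gamma$ it is not bimodal either: it has at least $c\ln\gamma$ peaks, at distances of order $\gamma^{-2k}$ from $0$ and $1$, whose limiting weights and shapes we determine. The strong-monitoring results also hold with interactions.

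## 1 Introduction

A monitored quantum system follows a random trajectory, and the ensemble of trajectories contains more information than the average state. For free fermions on a chain, most work has concerned entanglement and averaged density correlations [1–3]. A simpler probe is the distribution of a local expectation value over the trajectories.

Such local statistics have been simulated in Ising, Kitaev, boundary-driven and quasiperiodic chains [4–7]. Analytical results exist for a qubit and a single particle [8], including the behaviour of a strongly measured qubit near its pointer states [9]. In the many-body problem, the Gaussian approximation of Ref. [3] describes the averaged density correlator for rare projective measurements. It gives neither an error bound nor the distribution.

Piccitto, Rossini and Russomanno [10] simulated the distribution $P(n)$ of the local occupation in the dephasing chain, for a quantum-state-diffusion (QSD) and a quantum-jump (QJ) unraveling. They reported a bifurcation from one maximum to two, at $\gamma\approx0.2$ for QSD and $\gamma\approx0.23$ for QJ. To our knowledge there is no analytical theory of this change.

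In this paper we prove that the shape of $P(n)$ changes, and we show that a single bifurcation does not describe the change.

At weak monitoring we obtain the exact asymptotic variance and a central limit theorem. The two unravelings differ already at leading order, and the QJ distribution has a second peak for arbitrarily small $\gamma$ (Theorem 1).

Above an explicit rate, independent of the size, $P(n)$ cannot be unimodal. Above a second explicit rate, the infinite chain has power-law singularities at $n=0$ and $n=1$ (Theorem 2).

At strong monitoring each of the two maxima splits into a sequence of peaks, and the number of peaks diverges with $\gamma$ (Theorem 3). The $k$-th peak comes from sites whose nearest opposite occupation lies at distance $k$. For QSD its shape is governed by the O'Connell–Yor polymer [11].

Secs. 2 and 3 define the model and the unravelings, and Sec. 4 collects the tools. The theorems are stated and proved in Sec. 5. Sec. 6 lists what remains open.

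## 2 Model Hamiltonian

We take $N=L/2$ spinless fermions on a ring of even length $L\ge4$, with

$$\hat H=\frac12\sum_j\big(\hat c_j^\dagger\hat c_{j+1}+\hat c_{j+1}^\dagger\hat c_j\big).\tag{1}$$

The units are those of Ref. [10]. The single-particle Hamiltonian $h$ has eigenvalues $\cos p$. We write $e_k$ for the site vectors, $E_k=|e_k\rangle\langle e_k|$, and $\phi^s=e^{ihs}\phi$.

The symbols $\lesssim$, $O(\cdot)$, $C$ and $c$ involve only absolute constants, and $\simeq$ means that a ratio tends to one.

## 3 Monitored dynamics

We use the protocols of Ref. [10] in continuous time, written in linear form [12]. An unnormalized vector $\Psi_t$ is driven by records $Y_j$, which are independent under a reference measure $\mathbb Q$. The physical law up to time $t$ is $\mathbb P=\|\Psi_t\|^2\mathbb Q$. The physical state is $\psi_t=\Psi_t/\|\Psi_t\|$, and $n_j=\langle\psi_t|\hat n_j|\psi_t\rangle$.

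### 3.1 Quantum state diffusion

Under $\mathbb Q$ the $Y_j$ are Brownian motions of variance $\gamma t$, and

$$d\Psi=\Big[-i\hat H\,dt+\sum_j\hat n_j\big(dY_j-\tfrac12\gamma\,dt\big)\Big]\Psi .\tag{2}$$

Under $\mathbb P$, the processes $M_j=Y_j-2\gamma\int n_j\,dt$ are independent Brownian motions of variance $\gamma t$. We set $\xi_j=Y_j-\gamma t$.

### 3.2 Quantum jumps

Under $\mathbb Q$ the $Y_j$ are Poisson processes of rate $\gamma$, and

$$d\Psi=\Big[-i\hat H\,dt+\sum_j\hat n_j\big(dY_j-\tfrac32\gamma\,dt\big)\Big]\Psi .\tag{3}$$

Under $\mathbb P$, the jump $1+\hat n_j$ occurs at rate $\gamma(1+3n_j)$. We set $M_j=Y_j-\gamma\int(1+3n_j)\,dt$ and $\xi_j=Y_j\ln2-\frac32\gamma t$.

### 3.3 Average over trajectories

In both protocols the measurement alone multiplies $\Psi$ by $\exp\sum_j\hat n_j\xi_j(t)$, and

$$\mathbb E_{\mathbb Q}\,e^{2\xi_j(t)}=1,\qquad \mathbb E_{\mathbb Q}\,e^{\xi_j(t)}=e^{-\gamma t/2}.\tag{4}$$

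Both preserve Slater determinants. A *stationary ensemble* is an invariant probability measure on these states. The dynamics is Feller on a compact space, so every limit point of the time-averaged law is stationary. Averaging over translations preserves stationarity, so the long-time histograms of Ref. [10] are covered.

From now on we fix any stationary ensemble, write $\mathbb E$ for its average, and let $P$ be the law of $n=n_0$.

The mean state $\rho$ solves $-i[\hat H,\rho]=\frac\gamma2\sum_j[\hat n_j,[\hat n_j,\rho]]$. Taking the trace against $\rho$ shows that $\rho$ commutes with every $\hat n_j$, and hence with $\hat H$. Hopping connects all configurations, so $\rho$ is maximally mixed at half filling.

With $g_k=2n_k-1$, it follows that $\mathbb E g_k=0$ and that, for deterministic $a$,

$$\mathbb E\Big|\sum_ka_kg_k\Big|^4\lesssim\|a\|_2^4 .\tag{5}$$

Indeed, Jensen's inequality replaces the $g_k$ by a uniformly random balanced sequence of signs. Such a sequence is obtained by pairing the sites at random and orienting the pairs independently. Khinchin's inequality then gives Eq. (5).

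## 4 Methods

### 4.1 Correlation matrix

Let $U$ be the $L\times N$ matrix of occupied orbitals and $\Gamma=2UU^\dagger-1$. Then $\Gamma$ is Hermitian and unitary, with $\Gamma_{kk}=g_k$.

Multiplying the orbitals by a positive diagonal matrix $\Theta$ maps $UU^\dagger$ to $\Theta U(U^\dagger\Theta^2U)^{-1}U^\dagger\Theta$. We take $\Theta=1+E_k$ for a jump, and expand $\Theta=e^{E_kd\xi_k}$ by the Itô rules for diffusion. This gives

$$d\Gamma=\big(-i[h,\Gamma]-\gamma\Gamma+\gamma\,\mathrm{diag}\,\Gamma\big)dt+\sum_kB_k\,dM_k ,\tag{6}$$

$$B_k^{\rm QSD}=E_k-\Gamma E_k\Gamma,\qquad B_k^{\rm QJ}=\frac{(3+2g_k)E_k-E_k\Gamma-\Gamma E_k-3\Gamma E_k\Gamma}{5+3g_k}.\tag{7}$$

Left limits are understood in stochastic integrals. For a vector $\phi$, put $w_\phi(k)=|\phi(k)|^2+|(\Gamma\phi)(k)|^2$. In both protocols

$$|\langle\chi|B_k|\phi\rangle|^2\lesssim w_\chi(k)\,w_\phi(k).\tag{8}$$

For the stationary process, Duhamel's formula reads

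$$\langle\chi|\Gamma(0)|\phi\rangle=\int_{-\infty}^0e^{\gamma t}\,\Big\langle\chi^{-t}\Big|\,\gamma\,\mathrm{diag}\,\Gamma(t)\,dt+\sum_kB_k\,dM_k(t)\,\Big|\phi^{-t}\Big\rangle .\tag{9}$$

### 4.2 Free propagation

In this subsection $\gamma$ is small, $L\ge\gamma^{-2}$ and $\ell=\ln(1/\gamma)$. The first estimate is in the spirit of the Strichartz inequalities for density matrices [13].

**Lemma 1.** *For every matrix $R\ge0$ and $1\le\mu\le1/\gamma$,*

$$\gamma\int_0^\infty e^{-\gamma s}\sum_l\langle e_l^s|R|e_l^s\rangle^2\,ds\lesssim\mu\gamma\,(\mathrm{tr}R)^2+\mu^{-1/2}\,\mathrm{tr}R^2 .$$

*Proof.* By Parseval's identity, the sum over $l$ equals $L^{-1}\sum_q|r_q(s)|^2$. Here $r_q(s)=\sum_pR_{p+q,p}e^{-is\omega_p}$ and $\omega_p=-2\sin(q/2)\sin(p+q/2)$.

Since $|r_q|\le\mathrm{tr}R$, the momenta $|q|\le\mu\gamma$ give the first term. For the other momenta, extend the integral to all real $s$ with weight $e^{-\gamma|s|}$. Schur's test bounds it by

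$$\sum_p|R_{p+q,p}|^2\;\max_p\sum_{p'}\frac{2\gamma^2}{\gamma^2+(\omega_p-\omega_{p'})^2}.$$

For any $y$, the fraction of momenta with $|\sin(p'+q/2)-y|\le t$ is $O(\sqrt t+1/L)$. The maximum is therefore $O(L\sqrt{\gamma/|q|}+1)=O(L\mu^{-1/2})$. Summing over $q$ gives the second term. ∎

**Lemma 2.** *Let $f_k(s)=e^{-\gamma s}|e_0^s(k)|^2$. For fixed $a>0$ and $\theta=\gamma^{1/2+o(1)}$,*

$$\int_0^\infty e^{-a\gamma s}\|e_0^s\|_4^4\,ds\simeq\frac{\ell^2}{2\pi^2},\qquad\int_0^\infty\sum_kf_k^2\,\mathbf 1_{f_k>\theta}\,ds\simeq\frac38\cdot\frac{\ell^2}{2\pi^2}.$$

*Proof.* Times $s>L/8$ are exponentially suppressed. For $s\le L/8$ we have $|e_0^s(k)|=|J_k(s)|$ up to errors exponentially small in $L$. We may thus work with Bessel functions.

Parseval's identity and $J_0(z)^2=(1+\sin2z)/\pi z+O(z^{-2})$ give the known formula [14]

$$\sum_kJ_k(s)^4=\frac2\pi\int_0^1\frac{J_0(2sy)^2}{\sqrt{1-y^2}}\,dy=\frac{\ln s}{\pi^2s}+O(1/s)\qquad(s\ge2).\tag{10}$$

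The first claim follows.

For the second we use three standard estimates [15], uniform in $k\ge1$:

- $|J_k(s)|\lesssim\min(k^{-1/3},s^{-1/3})$.
- $|J_k(s)|\lesssim k^{-1/3}e^{-c(k-s)^{3/2}/\sqrt k}$ for $s\le k$.
- $J_k(s)=\alpha\,[\cos(\varphi-\pi/4)+O(1/\varphi)]$ for $s\ge k+k^{1/3}$, where $\alpha^2=\frac2\pi(s^2-k^2)^{-1/2}$ and $\varphi=\sqrt{s^2-k^2}-k\arccos(k/s)$.

The first estimate restricts $k$ and $s$ to $O(\theta^{-3/2})$, where $e^{-\gamma s}\simeq1$. For fixed $k$, each of the following changes alters $\int J_k^4\mathbf 1_{J_k^2>\theta}\,ds$ by $O(1/k)$:

- We drop the range $s<k+k^{1/3}$, using the first two estimates.
- We replace the condition $J_k^2>\theta$ by $\alpha^2>\theta$. The two differ only where $J_k^4\lesssim\theta^2$, on a set of length $O(\theta^{-2}/k)$.
- We replace $J_k^4$ by $\frac38\alpha^4$. This is allowed because $\alpha^4\,ds/d\varphi$ is decreasing and $O(1/k\varphi)$.

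Integrating $\frac38\alpha^4$ leaves

$$\frac{3}{2\pi^2k}\Big[\tfrac13\ln k-\ln^+(k\theta)\Big]+O(1/k).$$

Put $z=\ln(1/\theta)\simeq\ell/2$. The term $k=0$ is $O(z)$. The sum over both signs of $k$ is

$$\frac3{\pi^2}\int_0^{3z/2}\Big[\frac y3-(y-z)^+\Big]dy+O(z)\simeq\frac{3z^2}{4\pi^2}\simeq\frac{3\ell^2}{16\pi^2}.\qquad∎$$

### 4.3 Overlaps

Products of square roots of populations are standard Lyapunov functions for nondemolition measurements [16]. We need a stationary version.

**Lemma 3.** *Let $\Pi\le\hat n_l$ and $\Pi'\le1-\hat n_l$ be projectors diagonal in the occupations, and let $u(\psi)=\|\Pi\psi\|\,\|\Pi'\psi\|$. Suppose that $\dot u\le v(\psi)$ under the unitary dynamics, with $v$ continuous. Then $\frac\gamma2\,\mathbb Eu\le\mathbb Ev$.*

*Proof.* By homogeneity, $\mathbb E u(\psi_t)=\mathbb E_{\mathbb Q}u(\Psi_t)$. Under measurement alone, site $l$ multiplies $u$ by $e^{\xi_l}$, which has mean $e^{-\gamma t/2}$. The other sites do not increase the mean of $u$, by Eq. (4) and Cauchy–Schwarz.

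At fixed $L$, splitting a short time step $t$ into a unitary step and a measurement step has error $O(t^{3/2})$ in $L^2(\mathbb Q)$. Stationarity therefore gives $\mathbb Eu\le e^{-\gamma t/2}(\mathbb Eu+t\,\mathbb Ev)+o(t)$. Now let $t\to0$. ∎

## 5 Comparison of the two unravelings

We count peaks without assuming that $P$ has a smooth density. The *mean density* of an interval $I$ is $P(I)/|I|$. We say that $P$ has *at least $m$ peaks* if there are $2m+1$ ordered disjoint intervals such that each even-numbered one has a larger mean density than both its neighbours. A continuous density then has at least $m$ local maxima.

### 5.1 Weak monitoring

**Theorem 1.** *Let $\gamma\to0$ with $L\ge\gamma^{-2}$, and put $\Delta^2=\gamma\ln^2\gamma/8\pi^2$.*

*(a) For QSD, $\mathrm{Var}\,n\simeq\Delta^2$, and $(n-\frac12)/\Delta$ converges in law to $\mathcal N(0,1)$.*

*(b) For QJ, $\mathrm{Var}\,n\simeq\frac9{10}\Delta^2$, and $(n-\frac12)/\Delta$ converges in law to $\mathcal N(0,\frac9{16})$.*

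*(c) For QJ and all sufficiently small $\gamma$, $P$ has at least two peaks, one of them within $O(\gamma^{1/5})$ of $n=4/5$.*

The two constants in (b) differ because $3/8$ of the variance is carried by rare large jumps.

*Proof.* **Step 1: the nonlinear terms are delocalized.** Define

$$S=\gamma\int_0^\infty e^{-\gamma s}\|e_j^s\|_4^4\,ds,\qquad X=\max_j\,\gamma\int_0^\infty e^{-\gamma s}\,\mathbb E\|\Gamma e_j^s\|_4^4\,ds\le1 .$$

Lemma 2 gives $S\simeq\gamma\ell^2/2\pi^2$. We will show that $X=o(S)$.

For a unit vector $\phi$, let $R[\phi]=\mathrm{diag}(w_\phi)+\Gamma\,\mathrm{diag}(w_\phi)\,\Gamma$. Then

$$\mathrm{tr}R[\phi]=4,\qquad\mathrm{tr}R[\phi]^2\le8\big(\|\phi\|_4^4+\|\Gamma\phi\|_4^4\big),\qquad\sum_kw_\chi(k)w_\phi(k)=\langle\chi|R[\phi]|\chi\rangle .$$

Apply Eq. (9) with $\chi=e_l$. The martingale part $Z$ obeys the Burkholder–Rosenthal inequality [17],

$$\mathbb E|Z|^4\lesssim\mathbb E\langle Z\rangle^2+\mathbb E\sum|\text{jumps of }Z|^4 .$$

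We bound both terms by Eq. (8), using that jump rates are at most $4\gamma$. We bound the drift part by Eq. (5). Hölder's inequality in time and stationarity then give

$$\mathbb E\|\Gamma\phi\|_4^4\lesssim\gamma\int_0^\infty e^{-2\gamma s}\,\mathbb E\sum_l\langle e_l^s|R[\phi^s]|e_l^s\rangle^2\,ds .$$

Set $\phi=e_j^\tau$, integrate against $\gamma e^{-\gamma\tau}d\tau$, and change variable to $r=\tau+s$. The weight becomes $e^{-\gamma r}e^{-\gamma s}$, and the matrix $R[e_j^r]$ no longer depends on $s$. Lemma 1 now applies and yields

$$X\lesssim\mu\gamma+\mu^{-1/2}(S+X).$$

With $\mu=\ell^{4/3}$ the last term can be absorbed, so

$$X\lesssim\gamma\ell^{4/3}.\tag{11}$$

The same decomposition with second moments gives, for all $l$ and $j$,

$$\mathbb E|\Gamma_{lj}|^2\lesssim S+X\lesssim\gamma\ell^2 .\tag{12}$$

**Step 2: linearization.** Take $\chi=\phi=e_0$ in Eq. (9). By Eqs. (5) and (10), the drift part has $L^2$ norm

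$$\lesssim\gamma\int_0^\infty e^{-\gamma s}\|e_0^s\|_4^2\,ds\lesssim\sqrt{\gamma\ell}.$$

Let $\kappa=1$ for QSD and $\kappa=3/5$ for QJ. Eq. (7) gives

$$\big|\langle\phi|B_k|\phi\rangle-\kappa|\phi(k)|^2\big|\lesssim|g_k||\phi(k)|^2+|\phi(k)||(\Gamma\phi)(k)|+|(\Gamma\phi)(k)|^2 .$$

These corrections produce a martingale of variance $\lesssim S\max_k\mathbb Eg_k^2+\sqrt{SX}+X$, which is $o(\Delta^2)$ by Eqs. (11) and (12). Hence

$$n-\frac12=\frac\kappa2\sum_k\int_{-\infty}^0f_k(-t)\,dM_k(t)+o(\Delta)\quad\text{in }L^2 .\tag{13}$$

**Step 3: limit laws.** For QSD the integral in Eq. (13) is Gaussian, and Lemma 2 proves (a).

For QJ the jump rate is $\gamma(5+3g_k)/2$, with mean $5\gamma/2$. The variance is therefore $\simeq\frac9{25}\cdot\frac52\Delta^2=\frac9{10}\Delta^2$. To find the limit law, split the integrand according to the size of $f_k$:

- The part with $f_k>\sqrt\gamma\,\ell^2$ has $L^1$ norm $\lesssim S/(\sqrt\gamma\,\ell^2)=o(\Delta)$.
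- The part with $\sqrt\gamma<f_k\le\sqrt\gamma\,\ell^2$ has variance $o(\Delta^2)$, by Lemma 2.
- The part with $f_k\le\sqrt\gamma$ has jumps of size $o(\Delta)$. By Lemma 2 and Eq. (12), its predictable quadratic variation divided by $\Delta^2$ tends in $L^1$ to $\frac58\cdot\frac9{10}=\frac9{16}$.

A martingale with uniformly vanishing jumps, whose predictable quadratic variation converges to a constant, is asymptotically normal with that variance [18]. This proves (b).

**Step 4: the second peak.** Put $\tau=\gamma^{1/10}$. Call a state *quiet* if $|\Gamma_{00}|$ and $|\Gamma_{\pm1,0}|$ are at most $\tau^2$. By Eq. (12), the state at any given time is quiet with probability $1-o(1)$.

The jump rate at site $0$ lies between $\gamma$ and $4\gamma$. Thus, with probability at least $\gamma\tau/2$, the interval $[0,\tau]$ contains a jump at site $0$ from a quiet state. Just after the first such jump, Eq. (7) gives $n=\frac45+O(\tau^2)$ and $\Gamma_{\pm1,0}=O(\tau^2)$.

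In the remaining time, the unitary term changes $n$ by $O(\tau^2)$, since its first derivative starts at $O(\tau^2)$ and its second derivative is bounded. Dephasing adds $O(\gamma\tau)$. The noise adds a term of conditional variance $O(\gamma\tau)=o(\tau^4)$.

An interval of length $O(\tau^2)$ around $4/5$ therefore has probability at least $\gamma\tau/4$, and mean density $\gtrsim\gamma^{9/10}$. By Chebyshev's inequality, the intervals $[0.3,0.4]$, $[0.6,0.7]$ and $[0.9,1]$ have mean density $O(\gamma\ell^2)$, while $[0.45,0.55]$ has probability close to one. This proves (c). ∎

### 5.2 Loss of unimodality and edge singularities

A law is *unimodal* if its distribution function is convex to the left of some point and concave to its right.

**Theorem 2.** *The following holds for both unravelings.*

*(a) If $\gamma>4\sqrt2/\pi\approx1.80$, then $P$ is not unimodal, for any $L$.*

*(b) If $\gamma>32$, every weak limit $P_\infty$ of $P$ as $L\to\infty$ satisfies, for $0<x<1$,*

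$$P_\infty([0,x])\ge\tfrac14x^\beta,\qquad P_\infty([1-x,1])\ge\tfrac14x^\beta,\qquad\beta=\frac{\ln2}{\ln(\gamma/16)}<1 .$$

*In particular, $P_\infty$ has no bounded density near either edge.*

*Proof.* (a) The operator $\hat n_0\hat H(1-\hat n_0)=\frac12\hat c_0^\dagger(\hat c_{-1}+\hat c_1)$ has norm at most $1/\sqrt2$. The unitary dynamics therefore obeys $|\dot n|\le\sqrt{2n(1-n)}$. Lemma 3 with $u=\sqrt{n(1-n)}$ gives

$$\gamma\,\mathbb E\sqrt{n(1-n)}\le\sqrt2\;\mathbb E|1-2n| .$$

Suppose that $P$ is unimodal, with distribution function $F$. Then $F(x)-x$ changes sign at most once, from negative to positive. Its integral vanishes because $\mathbb En=1/2$. Hence every convex function has a mean under $P$ no larger than under the uniform law [19].

This gives $\mathbb E\sqrt{n(1-n)}\ge\pi/8$ and $\mathbb E|1-2n|\le1/2$. It follows that $\gamma\le4\sqrt2/\pi$.

(b) Let $\Pi_I$ project on the states in which the interval $I$ is empty, with $|I|\le L-2$. Let $u_k$ be the maximum of $\mathbb E\,\|\hat n_l\psi\|\,\|\Pi_I\psi\|$ over all pairs $(l,I)$ such that $l$ is at distance at least $k$ from the complement of $I$.

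Under the unitary dynamics, $\frac d{dt}\|\Pi\psi\|\le\|\Pi\hat H(1-\Pi)\psi\|$ for any projector $\Pi$. Thus

$$\frac d{dt}\|\hat n_l\psi\|\le\tfrac12\big(\|\hat n_{l-1}\psi\|+\|\hat n_{l+1}\psi\|\big),\qquad\frac d{dt}\|\Pi_I\psi\|\le\tfrac12\big(\|\Pi_{I'}\psi\|+\|\Pi_{I''}\psi\|\big),$$

where $I'$ and $I''$ are $I$ with one or the other end site removed. Lemma 3 gives $\frac\gamma2u_k\le2u_{k-1}$, so $u_k\le(4/\gamma)^k$.

Take $l=0$ and $I=\{-k+1,\dots,k-1\}$. Then

$$\mathbb E\|\Pi_I\psi\|^2\le P([0,x])+u_k/\sqrt x .$$

The left side tends to $2\cdot4^{-k}$ as $L\to\infty$. At $x=(16/\gamma)^{2k}$ we obtain $P_\infty([0,x])\ge4^{-k}=x^\beta$. Monotonicity covers the intermediate values of $x$, at the cost of a factor $4$. Exchanging particles and holes gives the other edge. ∎

The singularity is produced by rare empty or full regions, as in the Griffiths mechanism [20].

### 5.3 The cascade of peaks

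To describe the peaks, we attach independent Lévy processes $\eta_x(s)$ to the sites of a configuration:

- For QSD, $\eta_x(s)$ is a standard Brownian motion minus $s$.
- For QJ, $\eta_x(s)=\mathsf N_1(s)\ln2-\frac32s$ on an empty site and $\eta_x(s)=\frac32s-\mathsf N_4(s)\ln2$ on an occupied site. Here $\mathsf N_r$ is a Poisson process of rate $r$.

Fix $k\ge1$ and $a\in\{0,1\}$. Give occupation $a$ to the sites $|x|<k$, and occupation $1-a$ to the sites $\pm k$. Write $\eta(s,s')=\eta(s')-\eta(s)$ and $s_0=0$, and define

$$A_k^\pm=\int_{0<s_1<\dots<s_k}\exp\Big[\eta_{\pm k}(0,s_k)+\sum_{i=1}^k\eta_{\pm(i-1)}(s_{i-1},s_i)\Big]\,d^ks .\tag{14}$$

Set $Z_{k,a}=(A_k^+)^2+\zeta\,(A_k^-)^2$, where the independent variable $\zeta$ equals $1$ with probability $1/3$ and $0$ otherwise.

**Theorem 3.** *The following holds for both unravelings.*

*(a) Let $\gamma\to\infty$ and $L\to\infty$, at any relative speed. For every $k\ge1$, $a\in\{0,1\}$ and continuous $F$ with compact support in $(0,\infty)$,*

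$$\mathbb E\,F\big((2\gamma)^{2k}|n-a|\big)\;\longrightarrow\;\tfrac32\,4^{-k}\;\mathbb E\,F(Z_{k,a}).\tag{15}$$

*(b) There are constants $c,\gamma_0>0$ such that, for all $\gamma\ge\gamma_0$ and all $L$, the law $P$ has at least $2\lfloor\min(c\ln\gamma,L/8)\rfloor$ peaks.*

The weights in Eq. (15) sum to one over $k$ and $a$, so these peaks carry all the limiting probability.

For QSD, Eq. (14) is the partition function of the stationary O'Connell–Yor polymer with parameter $2$. By its Burke property [11], each $A_k^\pm$ is distributed as $1/(\mathcal G_1\cdots\mathcal G_k)$, with independent $\mathcal G_i$ of density $xe^{-x}$. The variables $A_k^+$ and $A_k^-$ are dependent, since they share $\eta_0$.

*Proof.* **Step 1: a local expansion.** Let $1\le K\le\min(\ln\gamma,L/8)$, and put

$$\Lambda=\{-K,\dots,K\},\qquad T=\frac{2(K+3)\ln\gamma}{\gamma},\qquad\delta=\frac{\ln^3\gamma}{\gamma}.$$

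Start from a stationary state $\psi$, whose randomness we include in $\mathbb Q$, and write $\Psi=\Psi_T$. For a configuration $\sigma$ on $\Lambda$, let $\Pi_\sigma$ be its projector and $p_\sigma=\mathbb E\|\Pi_\sigma\psi\|^2$.

There are $b=2K+2$ bonds touching $\Lambda$. Each bond term $\hat h_e$ has norm at most $1/2$ and acts on local configurations by an involution. An inner bond exchanges two occupations, and a boundary bond flips an end site.

Let $G$ be the linear evolution generated by the remaining bonds and the measurements outside $\Lambda$. We expand $\Psi$ in a Dyson series in the $b$ bond terms. A term is labelled by a path $\omega(t)$ of local configurations, with hops on bonds $e_1,\dots,e_m$ at times $t_1<\dots<t_m$. It equals

$$\Psi_\omega=(-i)^m\,a_\omega\;G_{T,t_m}\hat h_{e_m}\cdots\hat h_{e_1}G_{t_1,0}\,\Pi_{\omega(0)}\psi,\qquad a_\omega=\exp\sum_{x\in\Lambda}\int_0^T\omega_x(t)\,d\xi_x(t).$$

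Let $\Phi_\sigma$ be the term of the constant path $\sigma$. The evolution $G$ preserves the mean square norm and is independent of the records in $\Lambda$. Eq. (4) and Cauchy–Schwarz therefore give

$$\mathbb E_{\mathbb Q}\,\|\Psi_\omega\|\,\|\Phi_\sigma\|\le2^{-m}\sqrt{p_{\omega(0)}\,p_\sigma}\;\exp\Big[-\frac\gamma2\int_0^Td(\omega(t),\sigma)\,dt\Big],\tag{16}$$

where $d$ is the Hamming distance.

Define a joint probability law $\mathbb P_0$ for $\sigma$ and the records, with density $\|\Phi_\sigma\|^2$ relative to $\mathbb Q$. The $\Phi_\sigma$ are orthogonal, and the Dyson series gives

$$\Big\|\Psi-\sum_\sigma\Phi_\sigma\Big\|_{L^2(\mathbb Q)}\le e^{bT/2}-1\lesssim\delta .$$

Hence the laws of $n$ under $\mathbb P$ and $\mathbb P_0$ differ by $O(\delta)$ in total variation.

Under $\mathbb P_0$, the configuration $\sigma$ has law $p_\sigma$. Given $\sigma$, the records in $\Lambda$ are independent, and $\xi_x$ is tilted by $e^{2\sigma_x\xi_x}$. Read backwards from $T$ in time units $1/\gamma$, the processes $(1-2\sigma_x)\xi_x$ are thus the $\eta_x$ defined above. We extend them independently beyond $s=\gamma T$.

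**Step 2: summing the paths.** Let $D$ be the smallest $|x|$ with $\sigma_x\ne\sigma_0$, and put $D=K+1$ if there is no such site in $\Lambda$. Let $\hat F$ project on the occupation $1-\sigma_0$ at site $0$. Define

$$\varrho=\frac{\|\hat F\Psi\|}{\|\Phi_\sigma\|},\qquad\nu=\frac{\|\Psi\|}{\|\Phi_\sigma\|},\qquad\text{so that}\quad|n-\sigma_0|=(\varrho/\nu)^2 .$$

For $D=k\le K$, let $Z$ be the sum of $(A_k^\pm)^2$ over the signs with $\sigma_{\pm k}\ne\sigma_0$. We claim that

$$\mathbb E_0|\nu-1|\lesssim\delta,\tag{17}$$

$$\mathbb E_0\big[\mathbf 1_{D=k}\,\varrho\big]\lesssim\gamma^{-k}\qquad(k\le K+1),\tag{18}$$

$$\mathbb E_0\Big[\mathbf 1_{D=k}\,\big|(2\gamma)^k\varrho-\sqrt Z\big|\Big]\lesssim2^k\delta\qquad(k\le K).\tag{19}$$

The contribution of a path $\omega$ to these averages is bounded by Eq. (16), summed over $\sigma$.

*Paths that never visit $\sigma$.* They are damped by $e^{-\gamma T/2}=\gamma^{-K-3}$. Their total contribution is at most $2^{2K+1}e^{bT/2}\gamma^{-K-3}\lesssim\gamma^{-K-1}$.

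*Paths that visit $\sigma$.* Cut such a path at its last visit. For a fixed sequence of earlier bonds, the map $\sigma\mapsto\omega(0)$ is a bijection, so $\sum_\sigma\sqrt{p_{\omega(0)}p_\sigma}\le1$. The earlier hops then sum to at most $e^{bT/2}$, of which the empty sequence contributes $1$.

Each later hop is followed by a time interval with $d\ge1$. It therefore contributes at most $\frac12\int_0^\infty e^{-\gamma t/2}dt=1/\gamma$. All nonconstant paths that visit $\sigma$ thus sum to at most $e^{bT/2}(1-b/\gamma)^{-1}-1\lesssim\delta$. This proves Eq. (17).

Now let $D=k$, and suppose that the path ends with site $0$ flipped. Trace that occupation backwards through the exchanges. It must come from distance at least $k$. The later hops therefore contain the bonds $(k,k-1),\dots,(1,0)$, or their mirror images, as an ordered subsequence.

At most $2\binom mkb^{m-k}$ sequences of $m$ hops have this property. These paths sum to at most

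$$e^{bT/2}\sum_{m\ge k}2\binom mkb^{m-k}\gamma^{-m}=2\gamma^{-k}\,e^{bT/2}(1-b/\gamma)^{-k-1}.$$

This proves Eq. (18). If we remove the *direct* paths, which have no earlier hop and exactly $k$ later ones, the remainder is $O(\gamma^{-k}\delta)$.

For $k\le K$, a direct path carries the particle or hole from $+k$ or $-k$ straight to $0$. Its hops lie inside $\Lambda$ and commute with $G$. The two directions end in different configurations, so their vectors are orthogonal. For each allowed direction, the norm is $(2\gamma)^{-k}\|\Phi_\sigma\|$ times the integral (14) restricted to $s_k<\gamma T$.

In all cases $\mathbb Ee^{\eta_x(s)}=e^{-s/2}$. Hence $\mathbb EA_k^\pm=1$, and removing the restriction changes the integral by at most $2^ke^{-\gamma T/2}$ in mean. This proves Eq. (19).

**Step 3: the limit law.** Take $K=k$. By Eqs. (17)–(19), and since $0<Z<\infty$ almost surely, $(2\gamma)^{2k}|n-\sigma_0|$ behaves in probability as follows. It approaches $Z$ if $D=k$, tends to $0$ if $D>k$, and diverges if $D<k$. If $\sigma_0\ne a$, then $|n-a|\to1$.

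As $L\to\infty$, the $\sigma_x$ become independent fair bits. The event $\{\sigma_0=a,\ D=k\}$ then has probability $\frac32 4^{-k}$. Given this event, both sites $\pm k$ differ from $\sigma_0$ with probability $1/3$. This proves (a).

**Step 4: counting peaks.** Restrict Eq. (14) to $s_i\in(i-1,i)$, a set of unit volume. Jensen's inequality and $\mathbb Ee^{-4\eta_x(s)}\le e^{Cs}$ give $\mathbb E(A_k^\pm)^{-4}\le C^k$. Thus, given $\sigma$ with $D\le K$,

$$\mathbb P_0(\sqrt Z\le y)\le C^Ky^4,\qquad\mathbb P_0(\sqrt Z\ge y)\le2/y .\tag{20}$$

Take $K=\lfloor\min(c\ln\gamma,L/8)\rfloor$, which we may assume is positive. Choose $c$ so small that $4^{2K+1}$ and the factors $C^K$ below are at most $\gamma^{1/100}$. Put $x_k=(2\gamma)^{-2k}$ and

$$V_k=[\gamma^{-1/2}x_k,\;2\gamma^{-1/2}x_k],\qquad W_k=[\gamma^{-1/10}x_k,\;\gamma^{1/10}x_k].$$

These intervals are ordered as $V_K<W_K<V_{K-1}<\dots<W_1<V_0$.

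At a cost $O(\delta)$ in probability, we work under $\mathbb P_0$ and assume $|\nu-1|\le1/2$. We also discard the event $\{\sigma_0=1,\ n\le1/2\}$. It forces $\varrho\ge1/3$, so by Eq. (18) it has probability $O(1/\gamma)$.

Let $1\le k\le K$ and $y=\gamma^{-1/4}$. If $n\in V_k$, then $y/2\le(2\gamma)^k\varrho\le3y$. For $D>k$, Eq. (18) bounds the probability of this event by $C^K/(\gamma y)$. For $D\le k$, either $\sqrt Z\le4y$ or the error in Eq. (19) is at least $y$. Hence $P(V_k)\le C^K(y^4+\delta/y)$, and for large $\gamma$

$$P(V_k)/|V_k|\le\gamma^{-1/5}/x_k .$$

Since $L\ge8K$, the event $\{\sigma_0=0,\ D=k\}$ has probability at least $4^{-2K-1}\ge\gamma^{-1/100}$. On this event $n\in W_k$, unless $\sqrt Z\notin[4\gamma^{-1/20},\gamma^{1/20}/4]$ or the error in Eq. (19) exceeds $\gamma^{-1/20}$. By Eqs. (19) and (20), these exceptions have probability $O(\gamma^{-1/20})$. Hence

$$P(W_k)/|W_k|\ge\gamma^{-1/8}/x_k .$$

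Finally, $P(V_{k-1})/|V_{k-1}|\le1/|V_{k-1}|\le\gamma^{-3/2}/x_k$. So each $W_k$ has a larger mean density than both its neighbours.

The same argument for $1-n$ gives $K$ more peaks, and $V_0$ separates the two families. This proves (b). ∎

### 5.4 Interactions

The proofs of Theorems 2 and 3 do not use the Slater form. Add to $\hat H$ a finite-range density interaction with bounded terms, and consider stationary ensembles of arbitrary pure states. The mean state is still maximally mixed.

The interaction commutes with all projectors in Sec. 5.2, so Theorem 2 holds with the same constants.

In Sec. 5.3, split the interaction terms touching $\Lambda$ into pieces of norm at most $1/2$. Treat these as extra steps that leave the local configuration unchanged. Then $b=O(K)$ still holds, and the direct paths are unchanged. Theorem 3 therefore holds with the same limit laws, with $c$ and $\gamma_0$ depending on the interaction. This settles the strong-monitoring side of the question about nonintegrable chains raised in Ref. [10].

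## 6 Conclusions

We have determined the distribution of the local occupation in both limits of the monitored chain. At weak monitoring it concentrates on a Gaussian of width proportional to $\sqrt\gamma\,\ln(1/\gamma)$, with an unraveling-dependent coefficient. At strong monitoring it breaks into peaks at distances of order $(2\gamma)^{-2k}$ from the two edges, with weights $\frac32 4^{-k}$ in both unravelings.

The bifurcation of Ref. [10] is thus one of an unbounded number of changes in the peak count. A histogram with fixed uniform bins merges the large-$\gamma$ peaks into two, whereas a histogram of $\ln n$ separates them.

We have not derived the numerical thresholds near $\gamma=0.2$, and our explicit thresholds are only sufficient conditions. For QSD at small $\gamma$, the central limit theorem does not exclude side maxima of vanishing weight. The multifractal scaling of the orbitals reported in Ref. [10] is a separate question, which we have not addressed.
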